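\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{From Domino Shuffling to Dyson Brownian Motion by Counting and Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shuffling algorithm for the Aztec diamond drives a system of interlaced
particles. Nordenstam proved that each line of this system converges to
Dyson Brownian motion started at the origin. We give a short proof in two
steps. A count of coin tosses gives the law of a line, and the limit is then
taken in a finite dimensional space of polynomials, where the singularity at
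the origin disappears.

We also give short proofs of the determinantal formula for two lines, of the
convergence of the whole system to Warren's process, and of the convergence
at a fixed time to the GUE minor process.
\end{abstract}

\maketitle

\section{Introduction}

Random tilings and random matrices share many limit laws, and domino tilings
of the \emph{Aztec diamond} are a standard example. The \emph{shuffling
algorithm} of~\cite{EKLP} grows a uniformly random tiling one order at a
time. By following certain dominoes, Nordenstam~\cite{N} turned it into a
Markov chain $\cX(t)=(X^1(t),\dots,X^n(t))$, $t=0,1,\dots$, where
$X^k(t)\in\Z^k$ lists the positions of the $k$ particles on line $k$. Its
rules are recalled in section~\ref{sec:process}. Extend $\cX$ to real times
by linear interpolation, and let $\tilde\cX$ be the process with coordinates
\begin{equation}\label{eq:scaling}
\tilde X^k_i(t)=\frac{X^k_i(Nt)-\frac12Nt}{\frac12\sqrt N}.
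\end{equation}
Our main purpose is a simple proof of the following.

\begin{thm}[Theorem 1.1 in \cite{N}]\label{thm:dyson}
For each fixed $n$, the finite dimensional distributions of $\tilde X^n$
converge, as $N\to\infty$, to those of Dyson Brownian motion with $n$
particles, all started at the origin.
\end{thm}

The proof rests on two observations. First, if we record the whole path of
line $n$ up to time $t$, but only the final positions of the other lines,
then every possible record has probability $2^{-nt}$. This gives the law of
line $n$. Second, the transition operator of that line preserves the
symmetric polynomials of degree at most $d$. The scaling limit is therefore
a limit of matrices of fixed size, and starting at the origin amounts to
evaluating a polynomial at zero. The whole argument consists of
lemma~\ref{lem:count}, proposition~\ref{prop:uniform} and the proofs of
theorems~\ref{thm:line} and~\ref{thm:dyson}. The only result it quotes is
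the method of moments.

We also prove the other limit theorems of~\cite{N}. The next one was proved
there for the finite dimensional distributions of two consecutive lines, and
conjectured for those of all lines. Gorin and Shkolnikov obtained it in the
form below.

\begin{thm}[\cite{GS}]\label{thm:warren}
As $N\to\infty$, the process $\tilde\cX$ converges in distribution to
Warren's process started at the origin, in the topology of uniform
convergence on bounded time intervals.
\end{thm}

Take a random $n\times n$ Hermitian matrix $H$ with density proportional to
$e^{-\operatorname{Tr}H^2/2}$, and let $\lambda^k$ list the eigenvalues of
its upper left $k\times k$ corner in increasing order. The array
$\Lambda=(\lambda^1,\dots,\lambda^n)$ is the \emph{GUE minor process}.

\begin{thm}[\cite{JN}; Theorem 1.2 in \cite{N}]\label{thm:gue}
As $N\to\infty$, $\tilde\cX(1)$ converges in distribution to $\Lambda$.
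\end{thm}

Let us compare with the earlier routes to theorem~\ref{thm:dyson}.
Nordenstam finds a determinantal formula for two lines, deduces an
intertwining relation, and argues by induction over the lines. He treats the
start at the origin with a determinant evaluation of Krattenthaler and
Stirling's formula. Borodin and Ferrari~\cite{BF1,BF2} obtain the law of a
line from a commutation relation between Toeplitz minors and a construction
of Diaconis and Fill~\cite{DF}; see~\cite{WW} for related dynamics. One then
still needs a limit theorem for non-colliding walks, of the kind
in~\cite{KT}. Finally, one can combine theorem~\ref{thm:warren} with
Warren's result that each line of his process is a Dyson Brownian
motion~\cite[Proposition~6]{W}. That result again rests on a determinantal
formula for two lines and an intertwining relation. Our proof of
theorem~\ref{thm:dyson} needs no formula for the $t$-step transition
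probabilities, no local limit theorem and no reflected diffusion.

Several ingredients are borrowed. Lemma~\ref{lem:count} is the particle form
of the count of blocks in~\cite{EKLP}. It is a case of the dual Cauchy
identity, which is treated bijectively in~\cite{BBBCCV}.
Proposition~\ref{prop:uniform} is the argument of~\cite{DF,BF1}, reduced to
a count by leaving out the Vandermonde factors. Finite dimensional spaces of
symmetric polynomials, together with moments of symmetrised laws, were used
by Ramanan and Shkolnikov~\cite{RS} to prove intertwinings between Dyson
Brownian motions. Here we use that device to take the scaling limit. The
proof of theorem~\ref{thm:warren} follows the plan of~\cite{GS}, with a
direct estimate in place of the theory of Skorokhod maps from~\cite{BKR}.
Theorem~\ref{thm:gue} is deduced from conditional uniformity, as
in~\cite{N}.

\section{The particle process}\label{sec:process}

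All the theorems concern the recursion~\eqref{eq:rule} below, which we take
as the definition of $\cX$. Its derivation from the moves of the dominoes
can be found in~\cite[section~4]{N}.

Let $\cW^k=\{x\in\Z^k:x_1<\dots<x_k\}$. For $y,y'\in\cW^k$ and
$x\in\cW^{k+1}$ write
\begin{align*}
y\prec x&\quad\text{if } x_1\le y_1<x_2\le\dots\le y_k<x_{k+1},\\
y\to y'&\quad\text{if } y'-y\in\{0,1\}^k.
\end{align*}
A \emph{pattern} is a sequence $\xi=(\xi^1\prec\dots\prec\xi^n)$ with
$\xi^k\in\cW^k$, and $\xi^n$ is its \emph{top line}. Put
$\bar x^k=(1,\dots,k)$. The process starts from
$(\bar x^1,\dots,\bar x^n)$, which is the only pattern with top line
$\bar x^n$.

Let the $\beta^k_i(t)$ be independent fair coins with values in $\{0,1\}$.
At time $t\ge1$ the lines are updated in the order $k=1,\dots,n$. Particle
$i$ on line $k$ proposes the position $z=X^k_i(t-1)+\beta^k_i(t)$, which is
corrected to
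\begin{equation}\label{eq:rule}
X^k_i(t)=z+\one\{z=X^{k-1}_{i-1}(t)\}-\one\{z=X^{k-1}_i(t)+1\}.
\end{equation}
Here and below, a missing left neighbour is at $-\infty$ and a missing right
neighbour is at $+\infty$. We call the two corrections a \emph{push} and a
\emph{block}. The motion of the first $k$ lines does not depend on $n$.

Suppose that lines $k$ and $k+1$ were at $y\prec x$, and that line $k$ has
just made the move $y\to y'$. Then
\begin{equation}\label{eq:squeeze}
y'_{i-1}\le y_{i-1}+1\le x_i\le y_i\le y'_i .
\end{equation}
By~\eqref{eq:rule}, the particle at $x_i$ jumps if $x_i=y'_{i-1}$, stays if
$x_i=y'_i$, and obeys its coin otherwise. In every case its new position is
uniform on $\{x_i,x_i+1\}\cap(y'_{i-1},y'_i]$. Thus \emph{the new line $k+1$
is chosen uniformly from}
\begin{equation}\label{eq:F}
F(x,y')=\{x'\in\cW^{k+1}: x\to x',\ y'\prec x'\}.
\end{equation}
In particular, by induction, $\cX(t)$ is always a pattern and
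$X^k(t)\to X^k(t+1)$.

Write $h(x)=\prod_{i<j}(x_j-x_i)$ for a vector $x$ of any length. A single
line is a system of random walks conditioned not to collide, in the following
sense.

\begin{thm}[Corollary 2.2 in \cite{N}]\label{thm:line}
The line $X^n$ is a Markov chain on $\cW^n$ which makes each move $x\to x'$
with probability $2^{-n}h(x')/h(x)$.
\end{thm}

The formula for two lines is not needed for any of the limit theorems, but
it follows quickly. Let $\phi_t(z)$ be the probability of exactly $z$ heads
in $t$ fair tosses, and let $\Phi_t(z)=\sum_{w\le z}\phi_t(w)$. For
$x,x'\in\Z^{k+1}$ and $y,y'\in\Z^k$ put
\begin{equation}\label{eq:q}
q_t((x,y),(x',y'))=\det\begin{bmatrix}
\phi_t(x'_j-x_i)&\Phi_t(y'_j-x_i)-\one\{j\ge i\}\\
\phi_t(x'_j-y_i)-\phi_t(x'_j-y_i-1)&\phi_t(y'_j-y_i)
\end{bmatrix},
\end{equation}
where, as in~\cite{W}, $i$ indexes the rows and $j$ the columns of each
block.

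\begin{thm}[Theorem 2.1 in \cite{N}]\label{thm:two}
The pair $(X^{k+1},X^k)$ is a Markov chain on $\{(x,y):y\prec x\}$ with
$t$-step transition probabilities
$\frac{h(y')}{h(y)}\,q_t((x,y),(x',y'))$.
\end{thm}

Both theorems are proved in section~\ref{sec:transition}.

\section{Non-colliding and interlacing Brownian motions}\label{sec:bm}

We recall the two limit processes from~\cite[sections 3 and 4]{W}. Let
$\varphi_t$ be the centred Gaussian density of variance $t$. \emph{Dyson
Brownian motion started at the origin} is the Markov process $D$ with
$D(0)=0$ which, at positive times, lives in the chamber
$\{y\in\R^n:y_1<\dots<y_n\}$ and has transition densities and one-time
densities
\begin{equation}\label{eq:dyson}
\frac{h(y')}{h(y)}\det[\varphi_t(y'_j-y_i)]
\qquad\text{and}\qquad
\mu_t(y)=c_n\,t^{-n^2/2}h(y)^2e^{-|y|^2/2t}.
\end{equation}
Note that $D(t)$ has Gaussian tails and the same law as $\sqrt t\,D(1)$.

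\emph{Warren's process started at the origin} is the continuous process
$(W^k_i)_{1\le i\le k\le n}$ satisfying
\begin{equation}\label{eq:warren}
W^{k-1}_{i-1}\le W^k_i\le W^{k-1}_i,\qquad
W^k_i=\gamma^k_i+L^{k,-}_i-L^{k,+}_i .
\end{equation}
The $\gamma^k_i$ are independent standard Brownian motions. The processes
$L^{k,-}_i$ and $L^{k,+}_i$ start at zero, are continuous and
non-decreasing, and grow only when $W^k_i=W^{k-1}_{i-1}$ and
$W^k_i=W^{k-1}_i$ respectively. We use nothing about this process beyond its
definition.

\section{One step on two lines}

The set~\eqref{eq:F} lists the places where line $k+1$ can go. We compare it
with the set of places where line $k$ can have come from,
\[
B(x,y')=\{y\in\cW^k: y\prec x,\ y\to y'\}.
\]

\begin{lemma}\label{lem:count}
For all $x\in\cW^{k+1}$ and $y'\in\cW^k$ we have $|F(x,y')|=2\,|B(x,y')|$.
\end{lemma}

\begin{proof}
Both sets are empty unless
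\[
x_1\le y'_1\le x_2\le\dots\le y'_k\le x_{k+1}.
\]
Suppose that this chain holds and contains $c$ equalities. No term takes
part in two of them, since $x$ and $y'$ are strictly increasing. Our sets
are the Cartesian products
\[
F=\prod_{i=1}^{k+1}\bigl(\{x_i,x_i+1\}\cap(y'_{i-1},y'_i]\bigr),\qquad
B=\prod_{i=1}^{k}\bigl(\{y'_i-1,y'_i\}\cap[x_i,x_{i+1})\bigr).
\]
The factor belonging to a term $x_i$ or $y'_i$ has one element if that term
takes part in an equality, and two elements otherwise. Each equality
involves one term of each kind. Hence $|F|=2^{k+1-c}$ and $|B|=2^{k-c}$.
\end{proof}

\section{Transition probabilities}\label{sec:transition}

We now apply the lemma to all the lines together.

\begin{prop}\label{prop:uniform}
For every path $\bar x^n=x(0)\to x(1)\to\dots\to x(t)$ in $\cW^n$ and every
pattern $\zeta$ with top line $x(t)$,
\[
\Prob[X^n(s)=x(s)\text{ for }s=0,\dots,t,\text{ and }\cX(t)=\zeta]=2^{-nt}.
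\]
\end{prop}

\begin{proof}
This holds for $t=0$. By induction and the Markov property of $\cX$, it
suffices to show that the probabilities of stepping from $\xi$ to $\zeta$,
summed over all patterns $\xi$ with top line $x(t-1)$, add up to $2^{-n}$.

The patterns $\xi$ that contribute are obtained by putting $\xi^n=x(t-1)$
and choosing $\xi^k\in B(\xi^{k+1},\zeta^k)$ for $k=n-1,\dots,1$ in turn. At
each stage $\zeta^{k+1}\in F(\xi^{k+1},\zeta^k)$, so by
lemma~\ref{lem:count} there is at least one choice. By the same lemma, the
probability of the step from $\xi$ to $\zeta$ is
\[
\frac12\prod_{k=1}^{n-1}\frac1{|F(\xi^{k+1},\zeta^k)|}
=2^{-n}\prod_{k=1}^{n-1}\frac1{|B(\xi^{k+1},\zeta^k)|}.
\]
The last product is the probability of obtaining $\xi$ when each choice is
made uniformly at random. Its sum over $\xi$ is therefore one.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:line}]
By Weyl's formula, the number of patterns with top line $x$ is
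$d_n(x)=\det\bigl[\binom{x_i}{j-1}\bigr]_{i,j=1}^n$. Here is the usual
proof. We have $d_1=1$, and summing each row over $x_i\le y_i<x_{i+1}$ gives
\[
\sum_{y\prec x}d_k(y)
=\det\left[\binom{x_{i+1}}{j}-\binom{x_i}{j}\right]_{i,j=1}^k=d_{k+1}(x).
\]
For the last equality, subtract consecutive rows in $d_{k+1}$, whose first
column consists of ones.

By Vandermonde's identity $d_n$ is a constant multiple of $h$, and
$d_n(\bar x^n)=1$. Summing proposition~\ref{prop:uniform} over $\zeta$ now
shows that the path $x(0)\to\dots\to x(t)$ has probability
\[
2^{-nt}\frac{h(x(t))}{h(\bar x^n)}
=\prod_{s=1}^t2^{-n}\frac{h(x(s))}{h(x(s-1))}.\qedhere
\]
\end{proof}

The rest of this section is not used later. As in~\cite{N,W}, we check that
$q_t$ satisfies the right recursion and initial condition.

\begin{proof}[Proof of theorem~\ref{thm:two}]
Line $k+1$ is built from line $k$ and from coins independent of line $k$. By
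theorem~\ref{thm:line} the pair is therefore a Markov chain. Fix $(x',y')$
with $y'\prec x'$, and write the probability of reaching it from $(x,y)$ in
$t$ steps as $r_t(x,y)\,h(y')/h(y)$. Conditioning on the first step shows
that $r_t$ is determined by
\begin{equation}\label{eq:rec}
r_0(x,y)=\one\{(x,y)=(x',y')\},\qquad
r_{t+1}(x,y)=\E[r_t(x^*,y+\beta);\ y+\beta\in\cW^k].
\end{equation}
Here $\alpha$ and $\beta$ are independent vectors of fair coins, and $x^*$
is $x+\alpha$ after pushing and blocking by $y+\beta$. We show that
$q_t(x,y)=q_t((x,y),(x',y'))$ also satisfies~\eqref{eq:rec}.

Let $\rho_i(z)$ be the row of $x_i$ in~\eqref{eq:q} when $x_i=z$. The row of
a $y$-particle at $z$ equals $\rho_i(z)-\rho_i(z+1)$, whatever $i$ is. A
push or a block moves an $x$-particle between $z$ and $z+1$, where $z$ holds
a $y$-particle. It is thus a row operation, and
$q_t(x^*,y+\beta)=q_t(x+\alpha,y+\beta)$. If $y+\beta\notin\cW^k$, the
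latter determinant has two equal rows. Hence
\[
\E[q_t(x^*,y+\beta);\ y+\beta\in\cW^k]=\E\,q_t(x+\alpha,y+\beta)
=q_{t+1}(x,y),
\]
because the rows are independent and
$\frac12(\phi_t(z)+\phi_t(z-1))=\phi_{t+1}(z)$.

For $t=0$, order the rows as $x_1,y_1,x_2,\dots,x_{k+1}$ and the columns
likewise. Put $z=(x_1,y_1+\frac12,x_2,\dots,y_k+\frac12,x_{k+1})$ and define
$z'$ in the same way. Both sequences are strictly increasing, and $z-z'$ has
integer entries. If $a$ is odd and $b$ is even, the entry $(a,b)$ of the
matrix is $\one\{z'_b>z_a\}-\one\{b>a\}$. Every other entry vanishes when
$|z'_b-z_a|\ge1$.

If $z'_l>z_l$ for some $l$, all entries with $a\le l\le b$ are therefore
zero. The first $l$ rows are then supported in $l-1$ columns, so $q_0=0$. If
$z'_l<z_l$, the same holds with rows and columns exchanged. If $z=z'$, the
upper right block of~\eqref{eq:q} vanishes and the diagonal blocks are
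identity matrices, so $q_0=1$.
\end{proof}

\section{Asymptotics}

We use the method of moments in its standard form. If all mixed moments of a
sequence of random vectors converge to those of a vector with a finite
moment generating function, then the sequence converges in distribution to
that vector~\cite[sections 29 and 30]{Bi}.

\begin{proof}[Proof of theorem~\ref{thm:dyson}]
For a polynomial $p$ on $\R^n$ put
\[
P_Np(z)=2^{-n}\sum_{\sigma\in\{-1,1\}^n}p\bigl(z+\sigma/\sqrt N\bigr),
\qquad
H_tp(z)=\int_{\R^n}p(z')\prod_i\varphi_t(z'_i-z_i)\,dz'.
\]
These operators do not raise the degree. On the polynomials of degree at most
a given number, Taylor's formula gives $P_N=I+\Delta/(2N)+O(N^{-2})$ and
$H_t=e^{t\Delta/2}$, where $\Delta$ is the Laplacian. Hence $P_N^j$ tends to
$H_t$ on this finite dimensional space when $N\to\infty$ and $j/N\to t$.

Both operators commute with permutations of the variables. Also, the
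antisymmetric polynomials are exactly the products $hf$ with $f$ a symmetric
polynomial. So, for every $d$, the formulas
\[
R_Nf=\frac{P_N(hf)}{h},\qquad Q_tf=\frac{H_t(hf)}{h}
\]
define operators on the space of symmetric polynomials of degree at most
$d$. On that space $Q_t$ is continuous in $t$, and
\begin{equation}\label{eq:matrix}
R_N^j\longrightarrow Q_t\qquad\text{when $N\to\infty$ and $j/N\to t$.}
\end{equation}

These are the transition operators of the two processes. Indeed, the chain
$Z(j)=\tilde X^n(j/N)$ has steps $\sigma/\sqrt N$, and a step that would
leave the chamber lands where $h=0$. By theorem~\ref{thm:line}, its
transition operator acts on symmetric polynomials as $R_N$. For $D$,
integrate a symmetric polynomial $f$ against the transition density
in~\eqref{eq:dyson} and expand the determinant. Since $hf$ is antisymmetric,
the $n!$ integrals over the chamber combine into one integral over $\R^n$,
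and the result is $Q_tf(y)$.

Fix $0<t_1<\dots<t_m$ and symmetric polynomials $f_1,\dots,f_m$, and let
$j_l=\lfloor Nt_l\rfloor$. By the Markov property,
\begin{equation}\label{eq:moments}
\E\prod_{l=1}^mf_l(Z(j_l))
=R_N^{j_1}\Bigl(f_1R_N^{j_2-j_1}\bigl(f_2\cdots R_N^{j_m-j_{m-1}}f_m\bigr)\Bigr)
\bigl(2\bar x^n/\sqrt N\bigr).
\end{equation}
All polynomials here have degree at most $\sum_l\deg f_l$. So
by~\eqref{eq:matrix} the right hand side tends to $Q_{t_1}g(0)$, where
$g=f_1Q_{t_2-t_1}(f_2\cdots Q_{t_m-t_{m-1}}f_m)$. For $0<s<t_1$, the Markov
property of $D$ gives
\[
\E\prod_{l=1}^mf_l(D(t_l))=\E\bigl[(Q_{t_1-s}g)(D(s))\bigr]
=\E\bigl[(Q_{t_1-s}g)(\sqrt s\,D(1))\bigr].
\]
Letting $s\to0$ shows that this expectation also equals $Q_{t_1}g(0)$.

Now permute the coordinates of $Z(j_1),\dots,Z(j_m)$ by $m$ uniform random
permutations, independent of each other and of the process. Do the same to
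$D(t_1),\dots,D(t_m)$. Each mixed moment of the permuted vectors has the
form~\eqref{eq:moments}, with the $f_l$ symmetrised monomials. So all mixed
moments converge. As $D$ has Gaussian tails, the permuted vectors converge
jointly in distribution. Sorting the coordinates is continuous, and hence
$(Z(j_l))_l$ converges in distribution to $(D(t_l))_l$. Finally,
$\tilde X^n(t_l)$ differs from $Z(j_l)$ by at most $N^{-1/2}$ in each
coordinate, and $\tilde X^n(0)$ tends to $0$.
\end{proof}

We turn to the whole process. For continuous functions on $[0,T]$, say that
$u$ is \emph{$f$ reflected between $a$ and $b$} if $a\le u\le b$, the
difference $u-f$ is non-increasing on every interval where $u>a$, and it is
non-decreasing on every interval where $u<b$. We allow $a\equiv-\infty$ and
$b\equiv+\infty$, and regard two equal infinite barriers as being at
distance zero. Stability estimates like the next one are well known;
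see~\cite{BKR,S}.

\begin{lemma}\label{lem:reflect}
Let $u$ be $f$ reflected between $a$ and $b$, and let $u'$ be $f'$ reflected
between $a'$ and $b'$. Suppose that $|f-f'|\le\varepsilon$, and that
$|a-a'|$, $|b-b'|$ and $|u(0)-u'(0)|$ are at most $\delta$. Then
$|u-u'|\le\delta+2\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $u(t)-u'(t)>\delta$, and let $s$ be the last time before $t$ at
which $u-u'\le\delta$. On $(s,t]$ we have $u>a'+\delta\ge a$ and
$u'<b-\delta\le b'$. So $(u-f)-(u'-f')$ is non-increasing on $[s,t]$, which
gives $u(t)-u'(t)\le\delta+2\varepsilon$. Now exchange $u$ and $u'$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:warren}]
By~\eqref{eq:warren}, $W^k_i$ is $\gamma^k_i$ reflected between
$W^{k-1}_{i-1}$ and $W^{k-1}_i$. The discrete process has the same
structure. Let $S^k_i(t)=\beta^k_i(1)+\dots+\beta^k_i(t)$, and let
$\tilde S^k_i$ be this walk interpolated and rescaled as
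in~\eqref{eq:scaling}. The difference $X^k_i-S^k_i$ increases only during a
push and decreases only during a block. A push forces the first two
inequalities of~\eqref{eq:squeeze} to be equalities. Then
$X^k_i=X^{k-1}_{i-1}+1$ at both ends of the time step, and hence throughout
it. A block forces the last two to be equalities, and then
$X^k_i=X^{k-1}_i$ throughout the step. Thus, with $\eta=2/\sqrt N$,
\[
\tilde X^k_i\text{ is }\tilde S^k_i\text{ reflected between }
\tilde X^{k-1}_{i-1}+\eta\text{ and }\tilde X^{k-1}_i,
\qquad \tilde X^k_i(0)=i\eta .
\]

Couple the two processes by Skorokhod's embedding, letting the coins
$\beta^k_i(1),\beta^k_i(2),\dots$ record the directions of the successive
displacements of $\gamma^k_i$ by $\pm N^{-1/2}$. As in the usual proof of
Donsker's theorem~\cite[section~5.3]{MP}, for each $T$ the quantity
$\varepsilon_N=\max_{k,i}\sup_{[0,T]}|\tilde S^k_i-\gamma^k_i|$ tends to
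zero in probability. Induction on $k$, using lemma~\ref{lem:reflect} with
$\delta=k\eta+2(k-1)\varepsilon_N$, gives
\[
\sup_{[0,T]}|\tilde X^k_i-W^k_i|\le k(\eta+2\varepsilon_N).
\]
The right hand side tends to zero in probability.
\end{proof}

It remains to look at a fixed time. For $z\in\R^n$ with $z_1<\dots<z_n$, let
$K(z)$ be the set of real arrays $(\xi^1,\dots,\xi^{n-1})$ with
$\xi^{k+1}_i\le\xi^k_i\le\xi^{k+1}_{i+1}$, where $\xi^n=z$. This is a
bounded polytope with non-empty interior. As in~\cite{N}, we recognise the
limit from Baryshnikov's description of $\Lambda$~\cite{Ba}: the top line
$\lambda^n$ has density $\mu_1$, and given $\lambda^n$ the other lines are
uniformly distributed on $K(\lambda^n)$.

\begin{proof}[Proof of theorem~\ref{thm:gue}]
By theorem~\ref{thm:dyson} and Skorokhod's representation theorem, we may
assume that $z_N=\tilde X^n(1)$ converges almost surely to a vector $z$ with
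density $\mu_1$. By proposition~\ref{prop:uniform}, $\cX(N)$ is
conditionally uniform among the patterns with top line $X^n(N)$. So, given
$z_N$, the other lines of $\tilde\cX(1)$ are uniform on the points of a grid
of mesh $2/\sqrt N$ in $K(z_N)$, with some faces excluded. By convergence of
Riemann sums, this conditional law tends weakly to the uniform law on
$K(z)$, almost surely. Bounded convergence finishes the proof.
\end{proof}

\section{Closing remarks}

The start at the origin is awkward for a proof through transition densities,
because $h$ vanishes there and appears in a denominator. On symmetric
polynomials the division by $h$ is exact. This is why no separate
computation of the limiting entrance law was needed in the proof of
theorem~\ref{thm:dyson}. The explicit form of $\mu_t$ entered only through
its scaling and its tails.

Neither of the proofs of theorems~\ref{thm:dyson} and~\ref{thm:warren} uses
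the other. Taken together, they show that the convergence in
theorem~\ref{thm:dyson} also holds in the topology of uniform convergence on
bounded intervals. They also recover Warren's theorem that each line of a
solution of~\eqref{eq:warren} is a Dyson Brownian motion.

\end{document}
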